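\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\def \bW {\overline{\mathcal{W}}}
\def \N {\mathcal{N}}
\def \F {\mathcal{F}}
\def \dist {{\rm dist}}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\title{An elementary proof of the uniform Sobolev inequality\\ for ancient Ricci flows with bounded Nash entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This note gives a short proof of a theorem of Chan, Ma, and Zhang: on an ancient Ricci flow, the infimum of Perelman's $\nu$-functional equals the limit of the Nash entropy. The proof uses the evolution of Perelman's $\F$-functional, the Bochner formula, and the inequality $\log x\le x-1$. It needs neither tangent flows nor Bamler's Harnack inequality for the Nash entropy, and it applies to every complete flow whose curvature is bounded on compact time intervals.
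\end{abstract}

\section{Introduction}

On a closed Ricci flow, Perelman's monotonicity formula \cite{Per02} bounds the logarithmic Sobolev constants of every time-slice by those of the first one. Q.~S.~Zhang \cite{Zhq07} turned this into a uniform Sobolev inequality. For ancient flows, Chan, Ma, and Zhang obtained such an inequality from the entropy at time $-\infty$. They did so first in the presence of an asymptotic shrinker \cite{CMZ21a}, and then for flows with bounded Nash entropy \cite{CMZ21b}, provided that Bamler's structure theory \cite{Bam20c} applies.

The same authors later removed this proviso in \cite[Section 7]{CMZ21c}, which contains the simplest earlier proof we know. It combines their local Sobolev inequality with the fact that the limit of the Nash entropy does not depend on the base point \cite[Proposition 4.6]{MZ21}. Both ingredients come from Bamler's Harnack inequality for the Nash entropy \cite[Corollary 5.11]{Bam20a}. That inequality is derived from a sharp estimate for the derivative of the heat kernel in its base point, from the Poincar\'e inequality of Hein and Naber \cite{HN14}, and from the resulting gradient and heat operator bounds for the Nash entropy. Its noncompact version is proved in \cite{MZ21}, and other proofs of the heat kernel estimate are given in \cite{CK26}. In this note we replace this chain of results by one direct comparison of two entropies, in which the base point never moves.

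Let $(M^n,g_t)_{t\in(-\infty,0]}$ be a complete, connected ancient Ricci flow such that
\begin{equation}\label{curv}
\sup_{M\times[a,0]}|{\Rm}|<\infty\quad\text{ for all }\quad a<0.
\end{equation}
For a probability density $u$ on a time-slice $(M,g)$ and for $\tau>0$, put
\begin{gather*}
S(u):=-\int_M u\log u\,dg,\qquad \F(u):=\int_M\left(\frac{|\nabla u|^2}{u}+Ru\right)dg,\\
\bW(g,u,\tau):=\tau\F(u)+S(u)-\frac n2\log(4\pi\tau)-n.
\end{gather*}
Perelman's $\nu(g)$ is the infimum of $\bW(g,w^2,\tau)$ over all $\tau>0$ and all $w\in C_0^\infty(M)$ with $\int_Mw^2dg=1$, where $|\nabla w^2|^2/w^2$ means $4|\nabla w|^2$. Fix $p_0\in M$, and let $v_t:=K(p_0,0\,|\,\cdot,t)$ be the conjugate heat kernel based at $(p_0,0)$. The Nash entropy is
\[
\N_{p_0,0}(\tau):=S(v_{-\tau})-\frac n2\log(4\pi\tau)-\frac n2 .
\]
We shall prove \cite[Theorem 1.1]{CMZ21b} in the following form, with no assumption concerning \cite{Bam20c}.

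\begin{Theorem}\label{main}
If the flow satisfies (\ref{curv}), then
\[
\inf_{t\le0}\nu(g_t)=\mu_\infty,\quad\text{ where }\quad \mu_\infty:=\inf_{\tau>0}\N_{p_0,0}(\tau)=\lim_{\tau\to\infty}\N_{p_0,0}(\tau).
\]
In particular, if $\N_{p_0,0}(\tau)\ge-Y$ for all $\tau>0$, then $\inf_{t\le0}\nu(g_t)=\mu_\infty\ge -Y$.
\end{Theorem}

For reference we record the consequences drawn in \cite{CMZ21b}. The first restates the lower bound for $\nu$, and the second follows from the first by a standard argument \cite{Zhq07,LW20}, which we do not repeat.

\begin{Corollary}[The logarithmic Sobolev and Sobolev inequalities]
Suppose that $\mu_\infty>-\infty$. Let $t\le 0$, and let $w$ be a compactly supported Lipschitz function with $\int_Mw^2dg_t=1$.
\begin{enumerate}[(1)]
\item For every $\tau>0$,
\[
\int_Mw^2\log w^2\,dg_t\le\tau\int_M(4|\nabla w|^2+Rw^2)\,dg_t-\frac n2\log(4\pi\tau)-n-\mu_\infty.
\]
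\item If $n\ge3$, then
\[
\left(\int_M|w|^{\frac{2n}{n-2}}dg_t\right)^{\frac{n-2}{n}}\le C(n)e^{-\frac{2\mu_\infty}{n}}\int_M(4|\nabla w|^2+Rw^2)\,dg_t.
\]
\end{enumerate}
\end{Corollary}

As in \cite{CMZ21a,CMZ21b}, we evolve a test density backward by the conjugate heat equation and compare the solution $u$ with $v$. The new step is Lemma \ref{compare}. The Gibbs inequality bounds $S(v_s)-S(u_s)$ by $\int_M(u_s-v_s)\log u_s\,dg_s$. This integral is unchanged when $\log u_s$ is carried forward to a fixed time by the heat equation. There it is controlled by the Dirichlet energy of $\log u_s$, which is $O(1/|s|)$ by Perelman's bound for $\F$.

The tools themselves are known. Lemma \ref{perelman} integrates the differential inequality of \cite[Proposition 1.2]{Per02}, much as the concavity of the entropy power is used in \cite{Tos13,LL20}. The variance computation in Lemma \ref{compare} is the one by which Hein and Naber, following Bakry and Ledoux \cite{BL06}, prove their Poincar\'e inequality; they also used that inequality to compare Nash entropies. The duality between gradient bounds for the heat equation and contraction of conjugate heat flows is familiar from \cite{MT10}.

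Section 2 contains the whole proof when $M$ is closed. Section 3 justifies the same computations when $M$ is noncompact.

\section{Proof of Theorem 1.1}

Write $\Box:=\partial_t-\Delta$ and $\Box^*:=-\partial_t-\Delta+R$. Recall that $R\ge0$ on a complete ancient flow \cite{Che09}. Recall also that the heat kernel $K(x,t\,|\,y,s)$ is positive, has unit integral in $y$, and satisfies the reproduction formula \cite[Chapters 24 and 26]{RFV3}.

Fix $t_0<0$, a function $w\in C_0^\infty(M)$ with $\int_Mw^2dg_{t_0}=1$, and $\varepsilon\in(0,1]$. We mix a little of the heat kernel into the test density $w^2$ and solve $\Box^*u=0$:
\[
u_{t_0}:=(1-\varepsilon)w^2+\varepsilon v_{t_0},\qquad u_t:=\int_MK(x,t_0\,|\,\cdot,t)\,u_{t_0}(x)\,dg_{t_0}(x)\quad\text{ for }\quad t<t_0.
\]
Each $u_t$ is a probability density, and $u=v$ when $\varepsilon=1$. Let $A:=\max_M w^2/v_{t_0}\in[1,\infty)$. The inequalities
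\begin{equation}\label{sandwich}
\varepsilon v_t\le u_t\le Av_t
\end{equation}
hold at $t=t_0$, and hence for all $t\le t_0$ by the reproduction formula.

\begin{Lemma}\label{perelman}
For all $\tau,\tau_0>0$ we have $\F(u_{t_0-\tau})\le\frac{n}{2\tau}$ and
\[
S(u_{t_0-\tau})-\frac n2\log(4\pi\tau)-\frac n2\le\bW(g_{t_0},u_{t_0},\tau_0)+\frac{n\tau_0}{2\tau}.
\]
\end{Lemma}

\begin{proof}
Write $u=e^{-f}$, and regard $S=S(u_{t_0-\tau})$ and $\F=\F(u_{t_0-\tau})\geq 0$ as functions of $\tau\ge0$. Perelman's formulas \cite[Section 1]{Per02} are
\begin{equation}\label{evolution}
S'=\F,\qquad \F'=-2\int_M|{\Ric}+\nabla^2f|^2u\,dg.
\end{equation}
Since $\F=\int_M(R+\Delta f)u\,dg$, the Cauchy--Schwarz inequality gives $\F'\le-\frac2n\F^2$. Therefore
\[
\F(\tau)\le\frac{\F(0)}{1+\frac2n\tau\F(0)}\le\frac n{2\tau}.
\]
Integrating once more and using $\log x\le x-1$, we obtain
\[
S(\tau)-S(0)\le\frac n2\log\frac\tau{\tau_0}+\frac n2\log\left(\frac{\tau_0}\tau+\frac2n\tau_0\F(0)\right)
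\le\frac n2\log\frac\tau{\tau_0}+\frac{n\tau_0}{2\tau}+\tau_0\F(0)-\frac n2.
\]
This is the second assertion.
\end{proof}

\begin{Lemma}\label{compare}
For all $s<t_0$ we have
\[
S(v_s)\le S(u_s)+\left(\frac{2A|t_0|}{\varepsilon}\,\F(u_s)\right)^{\frac12}.
\]
\end{Lemma}

\begin{proof}
Let $\delta\in(0,1)$, and solve $\Box\phi=0$ on $M\times[s,0]$ starting from the bounded function $\phi_s:=\log(u_s+\delta)$. That is, let $\phi_t(x):=\int_MK(x,t\,|\,\cdot,s)\phi_s\,dg_s$. Put $c:=\phi_0(p_0)=\int_M\phi_sv_s\,dg_s$. By the chain rule and the Bochner formula,
\[
\Box(\phi-c)^2=-2|\nabla\phi|^2,\qquad \Box|\nabla\phi|^2=-2|\nabla^2\phi|^2\le0.
\]
We apply the identity
\begin{equation}\label{duality}
\frac d{dt}\int_M hv\,dg_t=\int_M(\Box h)v\,dg_t
\end{equation}
to these two functions. The second choice shows that $\int_M|\nabla\phi|^2v\,dg_t$ is nonincreasing in $t$. Moreover, $\int_M(\phi-c)^2v\,dg_t\to0$ as $t\to0$, because $\phi$ is bounded and continuous and $v_t\,dg_t$ tends to the Dirac mass at $p_0$. So the first choice gives
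\[
\int_M(\phi_{t_0}-c)^2v_{t_0}\,dg_{t_0}=2\int_{t_0}^0\!\int_M|\nabla\phi|^2v\,dg_t\,dt\le2|t_0|\int_M|\nabla\phi_s|^2v_s\,dg_s\le\frac{2|t_0|}\varepsilon\F(u_s).
\]
In the last step we used $|\nabla\phi_s|\le|\nabla u_s|/u_s$, $v_s\le u_s/\varepsilon$, and $R\ge0$.

By Fubini's theorem, $\int_M\phi_su_s\,dg_s=\int_M\phi_{t_0}u_{t_0}\,dg_{t_0}$. The Cauchy--Schwarz inequality and $u_{t_0}\le Av_{t_0}$ now yield
\[
\int_M(u_s-v_s)\log(u_s+\delta)\,dg_s=\int_M(\phi_{t_0}-c)u_{t_0}\,dg_{t_0}\le\left(\frac{2A|t_0|}\varepsilon\F(u_s)\right)^{\frac12}.
\]
Finally, $\log x\le x-1$ gives the Gibbs inequality $\int_Mv_s\log(u_s/v_s)\,dg_s\le\int_M(u_s-v_s)\,dg_s=0$, that is,
\[
S(v_s)-S(u_s)\le\int_M(u_s-v_s)\log u_s\,dg_s.
\]
The lemma follows on letting $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Taking $\varepsilon=1$ and $t_0\to0$ in Lemma \ref{perelman} gives $\F(v_{-\tau})\le\frac n{2\tau}$. Hence $\N_{p_0,0}'(\tau)=\F(v_{-\tau})-\frac n{2\tau}\le0$, so the infimum and the limit in the definition of $\mu_\infty$ agree. Furthermore,
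\begin{equation}\label{upper}
\nu(g_{-\tau})\le\bW(g_{-\tau},v_{-\tau},\tau)=\N_{p_0,0}(\tau)+\tau\F(v_{-\tau})-\frac n2\le\N_{p_0,0}(\tau).
\end{equation}
Thus $\inf_{t\le0}\nu(g_t)\le\mu_\infty$.

For the opposite inequality, let $\tau,\tau_0>0$ and $s:=t_0-\tau$. Since $|s|>\tau$, the two lemmas give
\begin{align*}
\mu_\infty\le\N_{p_0,0}(|s|)&\le S(v_s)-\frac n2\log(4\pi\tau)-\frac n2\\
&\le\bW(g_{t_0},u_{t_0},\tau_0)+\frac{n\tau_0}{2\tau}+\left(\frac{nA|t_0|}{\varepsilon\tau}\right)^{\frac12}.
\end{align*}
Letting $\tau\to\infty$, we find $\mu_\infty\le\bW(g_{t_0},u_{t_0},\tau_0)$.

Now let $\varepsilon\to0$. The Cauchy--Schwarz inequality gives $\F(u_{t_0})\le(1-\varepsilon)\F(w^2)+\varepsilon\F(v_{t_0})$, and dominated convergence gives $S(u_{t_0})\to S(w^2)$. Therefore
\[
\mu_\infty\le\bW(g_{t_0},w^2,\tau_0).
\]
As $w$ and $\tau_0$ are arbitrary, $\nu(g_{t_0})\ge\mu_\infty$ for every $t_0<0$. The case $t_0=0$ follows because, for fixed $w$ and $\tau_0$, the quantity $\bW\big(g_t,w^2/\int_Mw^2dg_t,\tau_0\big)$ is continuous in $t\le 0$.
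\end{proof}

\textbf{Remark.} The proof shows that $\mu_\infty\le\nu(g_{-\tau})\le\N_{p_0,0}(\tau)$, and so $\mu_\infty=\lim_{t\to-\infty}\nu(g_t)$. This limit involves no base point. The independence of $\mu_\infty$ from the base point in space-time, which is an input in \cite{CMZ21c}, is thus a consequence here.

\section{Integration by parts at infinity}

Let $M$ be noncompact. We check (\ref{evolution}), (\ref{duality}), the limits $\delta\to0$ and $\varepsilon\to0$, and the first inequality in (\ref{upper}). Each involves only a compact time interval $I\subset(-\infty,0)$, with $I\subset(-\infty,t_0]$ where $u$ is concerned. All constants may depend on $I$.

By (\ref{curv}) and Shi's estimates \cite{Shi89}, the metrics $g_t$, $t\in I$, are uniformly equivalent to $g_0$, all derivatives of their curvature are bounded, and their volume growth is at most exponential. Put $d:=\dist_{g_0}(p_0,\cdot)$. We call a function on $M\times I$ \emph{rapidly decreasing} if it is $O(e^{-kd})$ for every $k$, uniformly in $t$. Such functions are integrable. We use three standard facts.

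\begin{enumerate}[(1)]
\item The Gaussian bound $v\le Ce^{-d^2/C}$ holds on $M\times I$ \cite[Theorem 26.25 and Corollary 26.26]{RFV3}.

\item If $h$ is a smooth solution of $\Box h=0$ or $\Box^*h=0$ on a compact time interval $J$, then $|\nabla^kh|(x,t)$ is at most a constant, independent of $(x,t)$, times the sum of $\sup_{B(x,1)\times J}|h|$ and the $C^{k+3}(B(x,1))$ norm of the initial value. The second term can be omitted at a definite distance from the initial time. These are the local Schauder estimates, applied after pulling back by the exponential map, so no injectivity radius bound is needed.

\item There are $\eta_j\in C_0^\infty(M)$ with $0\le\eta_j\nearrow1$ and $|\nabla\eta_j|+|\Delta\eta_j|\le C/j$ on $M\times I$. One takes $\eta_j=\eta(\rho/j)$, where $\eta$ is a nonincreasing cutoff and $\rho$ is a smooth function comparable to $1+d$ with bounded gradient and Hessian \cite[Proposition 26.49]{RFV3}. These bounds hold for all $t\in I$ because $\nabla{\Ric}$ is bounded.
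\end{enumerate}

By (1), (2), and (\ref{sandwich}), the functions $v$ and $u$ are rapidly decreasing together with all their derivatives. Hence $\phi_s=\log(u_s+\delta)$ has bounded derivatives, and by (2) so does $\phi$. This justifies both uses of (\ref{duality}). The bounds
\[
u|\log u|\le C\sqrt v,\qquad v|\log u|\le\varepsilon^{-1}u|\log u|,\qquad |\log(u+\delta)|\le|\log u|+\log2,
\]
in which $C$ is independent of $\varepsilon$, justify the limits $\delta\to0$ and $\varepsilon\to0$.

The function $|\nabla u|^2/u$ is rapidly decreasing as well. To see this, fix $(x,t)$ and put $L:=\sup_{B_t(x,1)}(u+|\nabla^2u|)$. Taylor's formula along a geodesic in the direction of $-\nabla u$ gives
\[
0<u(x)-r|\nabla u|(x)+\tfrac12r^2L\quad\text{ for }\quad 0<r\le1.
\]
The choice $r^2=u(x)/L$ yields $|\nabla u|^2/u\le\frac94L$ at $x$. Applying this with $u=v$, we see by dominated convergence that the normalized test functions $\eta_j\sqrt{v_{-\tau}}$ give the first inequality in (\ref{upper}).

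It remains to check (\ref{evolution}). With $Q:=|\nabla u|^2/u+Ru-2\Delta u$, we have the pointwise identities
\[
\Box^*(-u\log u)=\frac{|\nabla u|^2}u+Ru,\qquad \Box^*Q=-2|{\Ric}+\nabla^2f|^2u.
\]
The first is the chain rule. Given the first, the second is \cite[Proposition 9.1]{Per02} with the square expanded. If $H$ is either $-u\log u$ or $Q$, and $a<b\le t_0$, then
\[
\int_M\eta_jH\,dg_a-\int_M\eta_jH\,dg_b=\int_a^b\!\int_M\big(\eta_j\Box^*H+H\Delta\eta_j\big)\,dg_t\,dt.
\]
In both cases $H$ is rapidly decreasing and $\Box^*H$ has a fixed sign. We may therefore let $j\to\infty$, by dominated and monotone convergence. Since $\int_M\Delta u\,dg_t=0$ and $u\Delta f=|\nabla u|^2/u-\Delta u$, we have
\[
\int_MQ\,dg_t=\int_M(R+\Delta f)u\,dg_t=\F(u_t).
\]
Thus $S$ and $\F$ are locally absolutely continuous on $\{\tau\geq 0\}$ and satisfy (\ref{evolution}) almost everywhere, which is all that Section 2 requires.

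\end{document}
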